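\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\begin{document}

\title[The little Teichm\"uller space]{A short proof of the Fenchel-Nielsen parametrization of the little Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Suppose that an infinite hyperbolic surface $X$ is cut into geodesic pairs of pants whose cuffs have bounded lengths. \v Sari\'c \cite{Sar16} showed that a deformation of $X$ is asymptotically conformal exactly when the changes in the twists and in the logarithms of the cuff lengths tend to zero. We give a short self-contained proof, with punctures and boundary geodesics allowed. In one direction, the length and the twist at a cuff are read off from the values of a lifted map at five real points. In the other, we build a map that is affine on the collars and is obtained by Lipschitz extension on the remaining hexagons. Neither Bishop's theorem on pairs of pants nor any estimate for earthquakes is needed.
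\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complete hyperbolic surface of infinite type, possibly with punctures and with closed geodesics as boundary. We fix a locally finite decomposition of $X$ into geodesic pairs of pants. A cuff of a pair of pants is either a puncture or a closed geodesic, and we list the closed geodesics as $\mathcal{P}=\{\alpha_n\}$. The decomposition is assumed to be {\it upper bounded}: the lengths $l_n(X)$ of the $\alpha_n$ do not exceed a constant $P$.

A point of the (reduced) Teichm\"uller space $T_{qc}(X)$ is a quasiconformal map $f:X\to Y$, taken modulo homotopy and isometries of the target. The map $f$ is {\it asymptotically conformal} if, for each $\epsilon>0$, its Beltrami coefficient has modulus at most $\epsilon$ almost everywhere outside some compact subset of $X$. The points that have such a representative form the {\it little} Teichm\"uller space $T_0(X)$.

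A marked surface $Y$ is determined by its Fenchel-Nielsen coordinates $\{(l_n(Y),t_n(Y))\}_n$. Twists are measured in units of length, and they are omitted for boundary geodesics. As in \cite{Sar15}, their origins are chosen so that $0\leq t_n(X)<l_n(X)$. By a theorem of Alessandrini, Liu, Papadopoulos, Su and Sun \cite{ALPSS}, the points of $T_{qc}(X)$ correspond to bounded changes of $\log l_n$ and $t_n$. \v Sari\'c \cite[Theorem 1]{Sar16} found the counterpart for $T_0(X)$, and Ya\c{s}ar \cite{Yasar} later gave a length spectrum analogue. Our purpose is to give a simpler proof of \v Sari\'c's theorem.

\vskip .2 cm

\noindent {\bf Theorem 1} (\v Sari\'c). {\it Suppose that the geodesic pants decomposition $\mathcal{P}$ of the infinite hyperbolic surface $X$ is upper bounded. Numbers $l_n>0$ and $t_n\in\mathbb{R}$ are the Fenchel-Nielsen coordinates of a point of $T_0(X)$ if and only if
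\begin{equation}
\label{eq:main}
\log\frac{l_n}{l_n(X)}\to 0\qquad\mbox{and}\qquad t_n-t_n(X)\to 0
\end{equation}
as $n\to\infty$.}

\vskip .2 cm

\noindent {\bf Remark 1.} The choice of origins loses no generality. Put
\begin{equation}
\label{eq:sigma}
\lambda_n=l_n/l_n(X),\qquad \sigma_n=t_n-\lambda_nt_n(X).
\end{equation}
When $\{t_n(X)\}$ is bounded, (\ref{eq:main}) says that $\lambda_n\to1$ and $\sigma_n\to0$. A change of origins adds a fixed multiple of the $n$-th length to the $n$-th twist, and this does not affect $\sigma_n$. So the criterion $\lambda_n\to1$, $\sigma_n\to0$ is valid for all choices of origins. The form (\ref{eq:main}) does require $\{t_n(X)\}$ to be bounded, which is implicit in \cite{Sar16}.

\vskip .2 cm

The only earlier proof that we know is the one in \cite{Sar16}. There the necessity of the length condition comes from a normal family argument, applied to suitable powers of the covering transformations of the cuffs. The twists need a separate and longer argument. The sufficiency part is used to reduce to a multi-twist, a shortest geodesic crossing $\alpha_n$ is introduced, and a contradiction is derived from a cross-ratio bound for this geodesic, the monotonicity of twisting, the Thurston boundedness of the twisting and a second normal family. We keep \v Sari\'c's argument for the lengths and observe that it already controls the twists, by the elementary formula (\ref{eq:twist}) below. The separate argument is then unnecessary.

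For sufficiency, \cite{Sar16} first adjusts the lengths by means of Bishop's quasiconformal maps between pairs of pants \cite{Bishop}, and then adjusts the twists. Bishop's theorem is delicate because its estimate is uniform as the cuffs become short. We avoid this issue by removing the collars first. What remains of a pair of pants varies in a compact family, so continuity is all that we need there. On a collar, a single affine map changes both the length and the twist.

To be precise, define $w(l)>0$ by
$$
e^{w(l)}=\frac12\Big(1+\coth\frac l4\Big).
$$
The {\it collar} of a cuff of length $l>0$ is its $w(l)$-neighborhood, and the collar of a puncture is the cusp bounded by the horocycle of length $1$. The collar lemma (cf. \cite[Chapter 4]{Buser}) says that the larger open collars, of width $\log\coth (l/4)$ or bounded by horocycles of length $2$, are embedded and pairwise disjoint.

For $\ell=(\ell_1,\ell_2,\ell_3)\in[0,\infty)^3$, take the pair of pants with these cuff lengths, where length zero stands for a puncture. Its {\it seams} are the three simple geodesic arcs that join distinct cuffs orthogonally. Its {\it core} $C(\ell)$ is the compact surface left after removing the three open collars. Adapting a term from \cite{BMMS}, we call a homeomorphism between two cores {\it coherent} if it takes each seam and each boundary curve to the corresponding one, and multiplies arc length by a constant on each boundary curve.

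\vskip .2 cm

\noindent {\bf Proposition 1.} {\it Let $\{\ell^k\}$ and $\{m^k\}$ be bounded sequences in $[0,\infty)^3$ with $|\ell^k-m^k|\to0$. Then there are coherent quasiconformal maps $C(\ell^k)\to C(m^k)$, one for every $k$, whose maximal dilatations tend to $1$.}

\vskip .2 cm

Comparing pairs of pants away from their collars is a known idea; see Minsky \cite[\S 8]{Minsky} for bi-Lipschitz estimates, and Buser, Makover, Muetzel and Silhol \cite{BMMS} for explicit quasiconformal ones. Twisting by a shear of the collar is also standard (cf. \cite{Wolpert}, \cite{ALPSS}). None of the estimates in these papers is used here. Apart from elementary hyperbolic geometry, we need only textbook properties of quasiconformal maps (cf. \cite{LV}). Namely, analytic arcs are removable; the $K$-quasiconformal maps of the sphere fixing $0$, $1$ and $\infty$ form a compact family; and a homeomorphism that is a locally uniform limit of $K$-quasiconformal maps of a domain is $K$-quasiconformal.

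We prove Theorem 1 in \S 2 and Proposition 1 in \S 3.

\section{The Fenchel-Nielsen coordinates of asymptotically conformal maps}

We begin by writing the definition of the twist in the upper half-plane $\mathbb{H}$. If $X$ has boundary, then coverings and lifts refer to the doubles of $X$ and $Y$ along their boundaries, so that the universal cover is always $\mathbb{H}$. A map $f:X\to Y$ extends to the doubles by reflection, and the extension is asymptotically conformal if $f$ is.

Let $\alpha_n$ be an interior geodesic. Its twist is defined by choosing a lift of $\alpha_n$ and a lifted seam leaving it on each side. We place the lift of $\alpha_n$ on the imaginary axis so that the left seam starts at $i$. Then the right seam starts at $ie^{t_n(X)}$. The right seam leads to a lifted cuff with endpoints $0<a\leq b$, where $a=b$ if that cuff is a puncture. Similarly, the left seam leads to a lifted cuff with endpoints $c\leq d<0$. The circle $|z|=r$ is orthogonal to the geodesic $(a,b)$, or ends at $a=b$, exactly when $r^2=ab$. Hence
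$$
ab=e^{2t_n(X)},\qquad cd=1.
$$
Since cuffs are simple, neither of the two lifted cuffs crosses its image under the covering transformation $z\mapsto e^{l_n(X)}z$. Thus $b/a$ and $c/d$ lie in $[1,e^P]$. As $0\leq t_n(X)\leq P$, we conclude that
\begin{equation}
\label{eq:I}
a,b,c,d\in I:=\{x\in\mathbb{R}: e^{-2P}\leq |x|\leq e^{2P}\}.
\end{equation}

For a quasiconformal marking $f:X\to Y$, the twist $t_n(Y)$ is the signed distance between the starting points of the two corresponding lifted seams of $Y$. A lift $\tilde f$ conjugates the covering groups, so it takes the endpoints of each lifted cuff to the endpoints of the corresponding lifted cuff. If $\tilde f$ is normalized to fix $0$ and $\infty$, the same computation gives
\begin{equation}
\label{eq:twist}
t_n(Y)=\frac12\log\frac{\tilde f(a)\tilde f(b)}{\tilde f(c)\tilde f(d)},\qquad\mbox{while}\qquad t_n(X)=\frac12\log\frac{ab}{cd}.
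\end{equation}
It does not matter here, or below, whether the two sides of $\alpha_n$ belong to the same pair of pants.

\vskip .2 cm

\noindent {\it Proof of Theorem 1. Sufficiency.}
Suppose that (\ref{eq:main}) holds, so that $\lambda_n\to1$ and $\sigma_n\to0$ in the notation (\ref{eq:sigma}). Then $\{l_n\}$ is bounded and $l_n-l_n(X)\to0$. Glue pairs of pants in the pattern of $X$, with lengths $l_n$ and twists $t_n$, to form a surface $Y$. It is complete because the widths of its collars are bounded below. We define $f:X\to Y$ piece by piece.

On the cores, let $f$ be given by Proposition 1, applied to the cuff lengths $\ell^k$ and $m^k$ of the $k$-th pair of pants in $X$ and in $Y$. Then $f$ is an isometry on each boundary horocycle, and we extend it isometrically to the cusp.

Next consider the collar of an interior geodesic $\alpha_n$, lifted as above. In the coordinates $x=\log|z|$ and $y=\frac\pi2-\arg z$ the hyperbolic metric is $(dx^2+dy^2)/\cos^2y$, and the distance $r$ to the imaginary axis satisfies $\sinh r=|\tan y|$. So the collar is conformally the flat cylinder
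$$
(\mathbb{R}/l_n(X)\mathbb{Z})\times[-h_n,h_n],\qquad h_n=h(l_n(X)),\quad h(l)=\arctan\sinh w(l).
$$
The two chosen seams leave it at $(0,-h_n)$ and $(t_n(X),h_n)$. The collar in $Y$ has the same description, with $l_n$, $t_n$ and $h_n'=h(l_n)$. By coherence, $f$ is already given by $x\mapsto\lambda_nx$ on the lower boundary circle, and by $x\mapsto\lambda_n(x-t_n(X))+t_n=\lambda_nx+\sigma_n$ on the upper one. We extend it by the affine map
$$
A_n(x,y)=\Big(\lambda_nx+\sigma_n\frac{y+h_n}{2h_n},\ \frac{h_n'}{h_n}\,y\Big).
$$
If $\alpha_n$ is a boundary geodesic, we use the half $y\leq0$ of the cylinder and put $\sigma_n=0$. With $h(0)=\pi/2$, the function $h$ is positive and continuous on $[0,\infty)$. Hence $h_n$ is bounded below and $h_n'/h_n\to1$, so the linear part of $A_n$ tends to the identity.

The pieces fit together along analytic curves to give a homeomorphism $f$. It is conformal on the cusps. The other pieces are compact, $f$ is quasiconformal on each of them, and for any $\epsilon>0$ its dilatation exceeds $1+\epsilon$ on only finitely many. Thus $f$ is quasiconformal and asymptotically conformal.

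Finally, the lift of $f$ that agrees with $A_n$ sends $(0,-h_n)$ to $(0,-h_n')$ and $(t_n(X),h_n)$ to $(t_n,h_n')$. Since $f$ respects the collars and the seams of the cores, the two lifted seams that define $t_n(Y)$ lie on $x=0$ and $x=t_n$. So $Y$, marked by $f$, has the coordinates $\{(l_n,t_n)\}$.

\vskip .2 cm

\noindent {\it Necessity.}
Let $f:X\to Y$ be $K$-quasiconformal and asymptotically conformal. For each $n$, cover $X$ so that the imaginary axis is a lift of $\alpha_n$, in the position described above if $\alpha_n$ is interior. Cover $Y$ so that a lift $f_n:\mathbb{H}\to\mathbb{H}$ of $f$ fixes $0$, $1$ and $\infty$, and extend $f_n$ to the sphere by reflection.

By completeness and local finiteness, the distance from $\alpha_n$ to any given compact set tends to infinity. The point $i$ projects into $\alpha_n$, so on each hyperbolic disk centered at $i$ the maximal dilatation of $f_n$ tends to $1$. Every subsequential limit of $\{f_n\}$ is therefore a conformal automorphism of $\mathbb{H}$ fixing $0$, $1$ and $\infty$. By compactness, $f_n$ converges to the identity uniformly on the sphere. In particular,
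$$
\epsilon_n:=\max_{x\in I}\Big|\log\frac{f_n(x)}{x}\Big|\to0 .
$$

Choose an integer $N$ with $P\leq Nl_n(X)\leq2P$, so that $e^{Nl_n(X)}\in I$. From $f_n(e^{l_n(X)}z)=e^{l_n(Y)}f_n(z)$ and $f_n(1)=1$ we get $f_n(e^{Nl_n(X)})=e^{Nl_n(Y)}$. Thus $N|l_n(Y)-l_n(X)|\leq\epsilon_n$, and
$$
\Big|\frac{l_n(Y)}{l_n(X)}-1\Big|\leq\frac{\epsilon_n}{P}.
$$
By (\ref{eq:I}) and (\ref{eq:twist}) we also have
$$
|t_n(Y)-t_n(X)|\leq2\epsilon_n .
$$
These two inequalities give (\ref{eq:main}). \qed

\section{The cores of pairs of pants}

The seams cut a pair of pants into two mirror image right-angled hexagons, with an ideal vertex in place of a side for each puncture. Take the one whose positively oriented boundary meets the cuffs in the order $1,2,3$, and let $H(\ell)$ be its intersection with the core. It is a compact Jordan domain with six right angles, bounded alternately by segments of seams and by arcs of collar boundaries. The core $C(\ell)$ is the double of $H(\ell)$ along the three segments. We show that the boundary of $H(\ell)$ moves continuously with $\ell$, even where some $\ell_j$ vanish, and then extend the motion to the interior.

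\vskip .2 cm

\noindent {\it Proof of Proposition 1. Step 1: the sides of $H(\ell)$ depend continuously on $\ell$.}
Draw the hexagon in $\mathbb{H}$, and let $S_j$ be the complete geodesic containing the seam opposite to the $j$-th cuff. Then $S_1$ and $S_2$ are at distance $\ell_3/2$, and likewise for the other two pairs. Recall that the distance $\rho$ between geodesics $(x_1,x_2)$ and $(x_3,x_4)$ with $x_1<x_2\leq x_3<x_4$ satisfies
$$
\tanh^2\frac\rho2=\frac{(x_3-x_2)(x_4-x_1)}{(x_3-x_1)(x_4-x_2)}.
$$
Put $q_j=\tanh^2(\ell_j/4)\in[0,1)$. After an isometry, possibly reversing orientation, we therefore have
$$
S_3=(0,\infty),\qquad S_1=(q_2,1),\qquad S_2=(R,R/q_1),
$$
where $R/0=\infty$, and $R\geq1$ satisfies
$$
(R-1)(R-q_1q_2)-q_3(R-q_1)(R-q_2)=0.
$$
This quadratic has positive leading coefficient and the product of its roots is $q_1q_2<1$. So $R$ is the larger root, and it is continuous in $\ell\in[0,\infty)^3$.

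The seam on $S_3$ runs from $i\sqrt{q_2}$ to $iR/\sqrt{q_1}$. By the definition of $w$, removing the collars leaves the segment from $iy_2$ to $iR/y_1$, where
$$
y_j=\frac{1+\sqrt{q_j}}{2}<1.
$$
This is also correct at a puncture. For instance, if $\ell_1=0$, then $S_2$ is the line $\operatorname{Re}z=R$, and the horocyclic arc of length $1/2$ between $S_3$ and $S_2$ lies at height $2R$. (Note also that the collar of the second cuff lies in $|z|\leq y_2$ and so misses the opposite seam, as our description of $H(\ell)$ requires.) Hence the side of $H(\ell)$ on $S_3$ has length $\log (R/(y_1y_2))$, which is positive and continuous in $\ell$. By symmetry, the same holds for the other two geodesic sides.

If $\ell_j>0$, the side on the $j$-th collar has length $\frac12\ell_j\cosh w(\ell_j)$ and constant geodesic curvature $\tanh w(\ell_j)$, directed toward the cuff. As $\ell_j\to0$ these tend to $1/2$ and $1$, which are the values for the horocyclic side at a puncture.

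So the lengths and the curvatures of all six sides are continuous in $\ell$, and all angles are right. Now place each $H(\ell)$ in $\mathbb{H}$, preserving orientation, so that its first side starts at a fixed point in a fixed direction. A curve is recovered from its initial direction and its curvature by an ordinary differential equation. Therefore the parametrizations $\gamma_1^\ell,\ldots,\gamma_6^\ell:[0,1]\to\mathbb{H}$ of the sides with constant hyperbolic speed depend continuously on $\ell$ in the $C^1$ norm.

\vskip .2 cm

\noindent {\it Step 2: nearby cores.}
Fix $\ell$ and let $m\to\ell$. All lengths in this step are Euclidean. Define $u:\partial H(\ell)\to\mathbb{C}$ by
$$
u(\gamma_j^\ell(s))=\gamma_j^m(s)-\gamma_j^\ell(s).
$$
By Step 1, the derivative of $u$ with respect to arc length tends to zero uniformly. The fixed Jordan curve $\partial H(\ell)$ is piecewise smooth with right angles, so the shorter arc between any two of its points is at most a constant times the chord. Hence $u$ is $\epsilon$-Lipschitz, where $\epsilon\to0$ as $m\to\ell$.

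Extend each of $v=\operatorname{Re}u$ and $v=\operatorname{Im}u$ to $\mathbb{C}$ by McShane's formula \cite{McShane},
$$
v(z)=\min_{\zeta\in\partial H(\ell)}\big(v(\zeta)+\epsilon|z-\zeta|\big).
$$
The extended $u$ is $2\epsilon$-Lipschitz. Once $2\epsilon<1$, the map $\Phi(z)=z+u(z)$ is a bijection of $\mathbb{C}$ by the contraction principle. It multiplies distances by factors between $1-2\epsilon$ and $1+2\epsilon$, and it is isotopic to the identity through $z+su(z)$. So $\Phi$ is $\frac{1+2\epsilon}{1-2\epsilon}$-quasiconformal. It takes $\partial H(\ell)$ onto $\partial H(m)$, and hence $H(\ell)$ onto $H(m)$. Since $\Phi\circ\gamma_j^\ell=\gamma_j^m$, its double is a coherent map $C(\ell)\to C(m)$ with the same bound on the dilatation.

\vskip .2 cm

\noindent {\it Step 3: conclusion.}
Let $\delta(\ell,m)\in[0,\infty]$ be the infimum of $\log K$ over all coherent $K$-quasiconformal maps $C(\ell)\to C(m)$. Inverses and compositions of coherent maps are coherent, so $\delta$ is symmetric and satisfies the triangle inequality. By Step 2, $\delta(\ell,m)\to0$ as $m\to\ell$. The classes of the equivalence relation $\delta<\infty$ are thus open, and $\delta$ is finite because $[0,\infty)^3$ is connected. The triangle inequality now shows that $\delta$ is continuous, and hence uniformly continuous on bounded sets. Since $\delta$ vanishes on the diagonal, $\delta(\ell^k,m^k)\to0$. For each $k$, choose a coherent map with $\log K\leq\delta(\ell^k,m^k)+1/k$. \qed

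\end{document}
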